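# Cycle factors with prescribed cycle lengths in the odd graph and the middle levels graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mütze, Standke and Wiechert partitioned the vertices of the odd graph $O_{2k+1}$ and of the middle levels graph $M_{2k+1}$ into cycles of length $2k+1$ and $4k+2$, respectively, and asked which other lengths are possible. We prove that for large $k$, both graphs contain *every* bipartite 2-regular graph of girth at least 8 with the right number of vertices as a spanning subgraph. In the odd graph we may also prescribe odd cycles of any lengths above $(2+o(1))k$. For large $k$ this answers the question for all lengths except 6 and, in the odd graph, the odd lengths just above the odd girth. It contains the Hamiltonicity of both graphs for large $k$ as a special case. For the middle levels graph, the girth bound 8 cannot be lowered to 6.

## 1. Introduction

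The vertices of the *odd graph* $O_{2k+1}$ are the $k$-element subsets of $[2k+1]$, and disjoint sets are adjacent. The *middle levels graph* $M_{2k+1}$ is the inclusion graph on the subsets of size $k$ and $k+1$. Both graphs are vertex-transitive and $(k+1)$-regular, and for decades they served as test cases for Lovász' conjecture on Hamilton paths in vertex-transitive graphs. A *cycle factor* is a spanning 2-regular subgraph, and a *$\mathcal C_\ell$-factor* is one in which all cycles have length $\ell$.

**Theorem 1** ([Müt16], [MNW21], [MSW18]). *For any $k\ge3$, the graphs $M_{2k+1}$ and $O_{2k+1}$ have a Hamilton cycle. Moreover, $O_{2k+1}$ has a $\mathcal C_{2k+1}$-factor and $M_{2k+1}$ has a $\mathcal C_{4k+2}$-factor.*

The short cycles come from a minimum-change proof of the Chung-Feller theorem [MSW18]. That paper asks for which divisors $\ell$ of the number of vertices these graphs have a $\mathcal C_\ell$-factor. There are three obvious restrictions: neither graph has a 4-cycle, $M_{2k+1}$ is bipartite, and the shortest odd cycles of $O_{2k+1}$ have length $2k+1$.

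To our knowledge, the only lengths settled for all large $k$ are those in Theorem 1 and those obtained by lifting from $O_{2k+1}$ to $M_{2k+1}$. Other cycle factors are constructed in [JK04, MW12], but their lengths cannot be prescribed. Hamiltonicity has been extended to all Kneser graphs other than the Petersen graph [MMN25], and to regular expanders whose degree is a large power of $\log|V|$ [BJ26]. In our graphs, the degree and the inverse spectral gap both have order $\log|V|$.

### 1.1. Our results

Our main result allows us to prescribe the length of each cycle individually.

**Theorem 2.** *For any $\varepsilon\in(0,1)$ the following holds for all sufficiently large $k$. Let $G\in\{O_{2k+1},M_{2k+1}\}$, and let $F$ be a 2-regular graph on $|V(G)|$ vertices such that*

- *$F$ has no 4-cycle, and at most $(1-\varepsilon)|V(G)|$ of its vertices lie on 6-cycles;*
- *$F$ has no odd cycle if $G=M_{2k+1}$, and no odd cycle shorter than $(2+\varepsilon)k$ if $G=O_{2k+1}$.*

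*Then $G$ has a cycle factor isomorphic to $F$.*

Taking all cycles of the same length gives the following answer to the question above.

**Theorem 3.** *For any $\varepsilon>0$ the following holds for all sufficiently large $k$ and all $\ell\ge7$.*

1. *$M_{2k+1}$ has a $\mathcal C_\ell$-factor if and only if $\ell$ is an even divisor of $2\binom{2k+1}{k}$.*
2. *If $\ell$ is even or $\ell\ge(2+\varepsilon)k$, then $O_{2k+1}$ has a $\mathcal C_\ell$-factor if and only if $\ell$ divides $\binom{2k+1}{k}$.*

Some restriction on 6-cycles is necessary in Theorem 2.

**Theorem 4.** *For any $s\ge1$ and $k=3^s-1$, the number $|V(M_{2k+1})|-8$ is divisible by 6, but $M_{2k+1}$ has no cycle factor that consists of one 8-cycle and otherwise of 6-cycles.*

#### 1.1.1. Method

We cut $F$ into pieces of bounded size and place them by a Rödl nibble [Röd85]. As in [EGJ20] we follow test functions through the nibble, and as in [DP22] we finish with reserved vertices. The unused reserved vertices are absorbed [RRS06] by structures built on Montgomery's template [Mon19]. The absorbers must be spread evenly over the graph, an issue that also arises in [BJ26]. Local exchanges along short cycles, on which our absorbers rely, go back to [Müt16, MNW21].

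The main difficulty is that our graphs expand too weakly for a single global absorber. We use exponentially many absorbers of bounded diameter that share their reserved vertices. We then control the error of the embedding across *every* cut between absorbers, relative to the size of that cut. This allows Hall's theorem to distribute the unused vertices exactly. The proof does not use Theorem 1.

#### 1.1.2. Remaining cases

We do not decide the length $\ell=6$. For the odd graph we also do not decide the odd lengths with $2k+1<\ell<(2+\varepsilon)k$. Our threshold for $k$ is very large.

## 2. Proofs

We first prove a general covering lemma. We then construct the absorbers and distribute them over the graph. Theorems 2–4 are proved in Section 2.6.

Throughout, $\varepsilon$ is fixed, $k$ is large, $n:=2k+1$, $N:=\binom nk$, $O:=O_n$, $M:=M_n$ and $V:=V(G)$. We put $C:=20$ and $K:=k^{10}$. Three further constants $L,r,J$ are fixed in Section 2.4. Implicit constants depend only on $\varepsilon$.

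The symbols $\delta,\eta,p$ denote fixed negative powers of $k$, and $\alpha\ll\beta$ means $\alpha\le\beta^c$ for a sufficiently large constant $c$. The exponents in expressions such as $p^{-O(1)}$ depend only on $r$ and $J$.

### 2.1. Probabilistic tools

**Lemma 5.** *Let $X$ be a function of independent random variables $\xi_i$. Suppose that replacing $\xi_i$ by $\xi_i'$ changes $X$ by at most $c_i(\xi_i)+c_i(\xi_i')$, where $0\le c_i\le c$ and $\sum_i\mathbb E c_i\le m$. Then $\Pr(|X-\mathbb EX|\ge t)\le2\exp(-t^2/(4c(m+t)))$.*

*Proof.* The exposure martingale has differences at most $2c$ and total conditional variance at most $2cm$. Apply Freedman's inequality [Fre75]. ∎

We will consider *objects* and independent random variables, each located at a vertex of $G$, with $k^{O(1)}$ of them at any vertex. Each object has *options*, which are nonempty sets of at most $r$ elements located within distance $O(1)$ of it. Options of different objects are regarded as different. A *test* is a nonnegative function on options. It *involves* the objects on whose options it is not identically zero.

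A test or event has *order* $\Lambda\geq 1$ if it only involves objects or variables within distance $O(1)$ of at most $\Lambda$ designated vertices, its *centres*. A family is *admissible* if every vertex is the centre of $k^{O(1)}$ members of order 1, and the other members satisfy $\sum e^{-\Lambda}\le k^{O(1)}$. An event is *unlikely* if its probability is at most $\exp(-\Lambda k^c)$ for a fixed $c>0$. An event concerning a test inherits its order.

**Lemma 6.** *With positive probability, no event of an admissible family of unlikely events occurs.*

*Proof.* The local lemma applies to the events of order 1 with parameter $y:=2\exp(-k^c)$. Condition on avoiding them. By [HSS11, Theorem 1.1], the probability of any other event grows by a factor of at most $(1-y)^{-d}$, where $d\le\Lambda k^{O(1)}$ counts the events of order 1 that share a variable with it. This factor is at most $2^\Lambda$, so a union bound finishes the proof. ∎

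**Lemma 7.** *Suppose that each object chooses a random option, and every element lies in at most $p$ chosen options in expectation. Consider an admissible family of tests with values at most $\eta^2/\Lambda$ and expected totals at most $m$, where $m\ge\eta$. Then one can choose pairwise disjoint options, one for each object, such that every test has total at most $4m/p$.*

*Proof.* Draw $s:=\lceil1/p\rceil$ independent options for each object. By Lemmas 5 and 6 we may assume that every element lies in at most $s/(2r)$ draws, and that every test has total at most $2sm$ over all draws. Each draw then meets at most $s/2$ others. A graph of maximum degree at most $s/2$ whose vertices are partitioned into classes of size $s$ has an independent transversal [Hax01]. ∎

### 2.2. A covering lemma

The next lemma covers a set $W$ exactly, with the help of a reserve $R$, while preserving the totals of all tests. For weights $x$ on options and a test $f$ we write $x(f):=\sum_o x(o)f(o)$.

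**Lemma 8.** *Let $\delta\ll\eta\ll p$, and let $W,R\subseteq V$ be disjoint. Suppose that every option $o\subseteq V$ has weights $0\le x(o)\le p^{-r}P(o)$, with $x(o)=0$ unless $o\subseteq W$, and that the following hold.*

*(a) The options of each object have $P$-weight at most 1 and $x$-weight $1\pm\delta$. Those contained in $R$ have $P$-weight at least $p^{r+1}$.*

*(b) The options containing any $v\in W$ have $x$-weight $1+\eta\pm\delta$. Those among them with $o\setminus\{v\}\subseteq R$ have $P$-weight at least $p^{r+2}$.*

*(c) The options containing a given vertex have $P$-weight at most 2. Those among them that contain a second given vertex, or that belong to a given object, have $P$-weight at most $\delta$.*

*Let $\mathcal F$ be an admissible family of tests $f$ with values at most $\delta/\Lambda$ and $P(f)\le p^{-O(1)}$. Then there are pairwise disjoint options in $W\cup R$, one for each object, that cover $W$ and on which every $f\in\mathcal F$ has total $x(f)\pm\eta^{1/2}$.*

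*Proof.* Put $\zeta:=\eta^2$ and $\beta:=(1-2\zeta)/(1+\eta)$. We write $P_i$ for the restriction of $P$ to the options of object $i$. For each $i$, add to $\mathcal F$ the test $h_i$, where $h_i(o)$ is the $P_i$-weight of the options meeting $o$.

Next we introduce auxiliary weights.

- On objects $i$ we take $P_i(f)$ for $f\in\mathcal F$, $P_i(u\in o)$ for $u\in R$, and $P_i(u\in o,\ o\setminus\{u\}\subseteq R)$ for $u\in W$.
- On vertices $v\in W$ we take $P(f\cdot1_{v\in o})$ for $f\in\mathcal F$, $P_i(v\in o)$ for objects $i$, and $P(u,v\in o)$ for $u\in R$.

An object weight defines the test that gives each option the weight of its object. A vertex weight defines the test that sums the weights in an option. Let $\mathcal F'$ consist of $\mathcal F$ and all these tests. It is admissible, and by (c) its members have values $O(\delta)/\Lambda$ and $P$-totals at most $p^{-O(1)}$.

*Step 1: The nibble.* We find disjoint options in $W$, at most one for each object, on which every $f\in\mathcal F'$ has total $\beta x(f)\pm\zeta^2$.

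Choose an integer $\tau=k^{O(1)}$ with $\delta\ll1/\tau\ll\eta$. Independently put each object into each of $\tau$ disjoint batches with probability $\beta/\tau$, and otherwise into none. We follow three kinds of weighted set families:

1. the options of one object, with weights $x(o)$;
2. the sets $o\setminus\{v\}$ for the options $o\ni v$ of one batch, where $v\in W$, with weights $x(o)$;
3. the options of one batch, with weights $x(o)f(o)$, where $f\in\mathcal F'$.

By Lemmas 5 and 6 we may assume that their total weights are within $\delta^{1/3}$ of $1$, $(1-2\zeta)/\tau$ and $\beta x(f)/\tau$, respectively. By (c), in each family the sets through any one vertex have weight at most $\delta p^{-O(1)}/\Lambda$.

We construct sets $W=W_0\supseteq W_1\supseteq\dots\supseteq W_\tau$. Put $\pi_t:=1-t(1-\zeta)/\tau\ge\zeta$. The *value* of a family at time $t$ is the sum, over its sets $S\subseteq W_t$, of the weight of $S$ times $\pi_t^{-|S|}$. We will ensure that every value changes by at most $\delta^{1/3}$ per round. It then stays within $\tau^{-3}$ of the number stated above.

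In round $t$, each object of batch $t$ independently picks an option $o\subseteq W_{t-1}$ with probability proportional to $x(o)\pi_{t-1}^{-|o|}$. The normalizing factor is $1\pm2\tau^{-3}$. By the values of the second kind, the expected number of picks containing a vertex of $W_{t-1}$ is at most
$$\alpha_t:=\frac{1-\zeta}{\tau\pi_{t-1}}=1-\frac{\pi_t}{\pi_{t-1}}\le\frac1{\tau\zeta}.$$
To obtain $W_t$, delete all picked vertices. In addition, delete each vertex by an independent coin, chosen so that the vertex survives the round with probability exactly $1-\alpha_t$.

Let $S\subseteq W_{t-1}$ with $|S|\le r$. By (c), each single object hits $S$ with probability at most $\delta':=\delta(p\zeta)^{-O(1)}$, and the expected number of picks containing two vertices of $S$ is at most $\delta'$. So both the probability that no pick meets $S$ and the product of the corresponding probabilities for its single vertices equal
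$$\exp\Big(-\sum_{v\in S}\sum_i\Pr(i\text{ picks }v)\pm O(\delta')\Big).$$
Hence $S$ survives with probability $(1\pm O(\delta'))(1-\alpha_t)^{|S|}$, and the expectation of each value changes by at most $\delta^{1/2}$.

A pick or coin affects a value by at most $\zeta^{-r}$ times the weight through the vertices it deletes. So Lemma 5 applies with $c=\delta(p\zeta)^{-O(1)}/\Lambda$ and $m=(p\zeta)^{-O(1)}$, and a change of more than $\delta^{1/3}$ is unlikely. Likewise, outside an unlikely event, the total of $f$ on the picks is $\beta x(f)/\tau\pm\tau^{-2}$.

Reveal the picks one by one, and discard those that meet an earlier one. Let $Y$ be the total of $f$ on the discarded picks. Let $y(v)$ be the expected total of $f$ on the picks containing $v$, and let $Y'$ be the sum of $\sum_{v\in o}y(v)$ over all picks $o$. Then $Y'$ is a sum of small independent terms with mean at most $\alpha_t\sum_vy(v)$. Outside an unlikely event it is therefore at most $\tau^{-2}(p\zeta)^{-O(1)}$.

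If $Y_i$ are the successive increments of $Y$ and $y_i$ their conditional expectations, then $\sum_i y_i\le Y'$. Moreover, $\exp(\sum_{i\le j}(Y_i-2y_i)/\max f)$ is a supermartingale in $j$. Thus $Y>2Y'+\delta^{1/3}$ is unlikely.

Lemma 6 avoids all these events. Summing the errors over the $\tau$ rounds completes Step 1.

Call an object *spare* if it has no option yet, and let $Z\subseteq W$ be the set of uncovered vertices. By (a) and (b), the spare objects carry a $(1-\beta)$-fraction of each object weight, and $Z$ carries a $2\zeta$-fraction of each vertex weight, both up to an additive error $2\zeta^2$. Note that $1-\beta=(1+o(1))\eta$.

*Step 2: Covering $Z$.* Each $v\in Z$ chooses a spare object $i$ and an option $o\ni v$ of $i$ with $o\setminus\{v\}\subseteq R$, with probability proportional to $P(o)$. By (b), the available weight is at least $\eta p^{r+2}/2$. Regard the choice as the set $(o\setminus\{v\})\cup\{i\}$.

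By the three kinds of vertex weights, the expected total of any $f\in\mathcal F$, and the expected number of uses of any object or any vertex of $R$, is at most $\zeta p^{-O(1)}/\eta=\eta p^{-O(1)}$. Lemma 7 gives disjoint choices on which every $f\in\mathcal F$ has total at most $\eta p^{-O(1)}$.

*Step 3: The remaining objects.* By (a) and the tests $h_i$, each remaining object still has $P$-weight at least $p^{r+1}/2$ on options that consist of unused vertices of $R$. Let it choose one of them with probability proportional to $P$. By the object weights, all expected totals and numbers of uses are at most $\eta p^{-O(1)}$, so Lemma 7 applies again.

Altogether, each $f\in\mathcal F$ has total $\beta x(f)\pm\eta p^{-O(1)}=x(f)\pm\eta^{1/2}$. ∎

### 2.3. Selectors

We call the elements of $[n]$ *labels*. The *lower* and *upper* vertices of $M$, of size $k$ and $k+1$, form its two *sides*. The graph $O$ has a single side. Complementing the upper vertices is a covering map $M\to O$ that commutes with permutations of the labels and is injective on balls of radius $k$. We may therefore carry out all constructions of bounded size in $M$.

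Fix a *base* $S$ of $O(1)$ vertices of $M$, some of which are called *pins*. All vertices in this section lie within distance $O(1)$ of each other. A label is *free* if all vertices of $S$ agree on it, and it is *toggled* in $v$ if $v$ disagrees with them. A vertex is *good* if at least $C$ free labels are toggled in it, or if it arises from a pin by toggling a nonempty set of free labels.

**Lemma 9.** *Let $o$ be a random set of $O(1)$ good vertices whose distribution is invariant under the permutations of $[n]$ that fix each vertex of $S$. Then $\Pr(v\in o)=O(1/k)$ for all $v$. If the pins are random as well, each taking any given position with probability $O(k^{-C})$, then $\Pr(v\in o)=O(k^{-C})$ unconditionally.*

*Proof.* If $j$ free labels are toggled in $v$, then its orbit has size $\Omega(k^j)$, so $\Pr(v\in o\mid S)=O(k^{-j})$. A good vertex has $j\ge1$. If $j<C$, it has distance $j$ from a pin, which happens with probability $O(k^{j-C})$. ∎

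During a construction, a label is *new* if $S$ and all vertices constructed so far agree on it. We write $x+a$ and $x-a$ for adding and removing a label.

**Lemma 10.** *Let $x\ne y$ have distance $m$, and let $\ell=O(1)$ satisfy $\ell\equiv m\pmod2$.*

*(i) If $m=2$ and $\ell\ge4$, or if $m=3$ and $\ell\ge7$, then there is an $x$–$y$ path of length $\ell$ that uses only new labels and labels of $x\triangle y$, and in which every inner vertex has a new label toggled.*

*(ii) If $\ell\ge m+2C+4$, then there is an $x$–$y$ path of length $\ell$ whose first $C$ steps toggle distinct new labels, which stay toggled until the last $C$ steps undo them.*

*Proof.* Let $z$ be a new absent label and $w$ a new present label. The first operation replaces two consecutive steps $+a,-b$ by $+z,-b,+a,-z$, or replaces $-b,+a$ by $-w,+a,-b,+w$. It lengthens a path by 2. The second operation applies $+z-w$ to an entire path and reconnects each end in two steps. It lengthens the path by 4 and toggles $z$ or $w$ in every inner vertex.

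Start with a shortest path. For (i) with $\ell=4$, use the first operation. Otherwise use it until the length is $\ell-4$, and then use the second. For (ii), use the second operation once, then the first until the length is $\ell-2C$, and then the second $C/2$ times. ∎

We call a path as in (ii) a *detour*. If each of its ends is good or a pin, then all its inner vertices are good.

Let $L$ be a large even constant. A *station* is an even cycle of length at least 8 and less than $2L$, or a path of length $L$ whose ends are prescribed lower pins. The next lemma builds a gadget that can use any one of several given vertices.

**Lemma 11.** *Let $1\le s\le100$, and consider $1+36Cs$ stations, either all or none of which are 8-cycles. Let $S$ consist of a vertex $h$ and distinct pins within distance $C+3$ of $h$, namely the ends of the stations and* inputs *$u_1,\dots,u_s$ on a common side. Then there is a set $o$ of good vertices such that, for every $i$, the stations can be embedded disjointly apart from their prescribed ends, using exactly these ends and $o\cup\{u_i\}$.*

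*Proof.* A *gap* is a family of paths with the same two ends, which either have length 4 and ends at distance 2, or have length 3 and ends at distance 3. A cycle station *closes* a gap by joining its ends as in Lemma 10 (i). A path station closes it by two detours to its prescribed ends. Afterwards, any one path of the gap completes the station. Every station can close a gap of length 4, and every station except an 8-cycle can close a gap of length 3. We close all gaps at the end of the construction.

Suppose that all vertices of a path $P$ on two or three vertices contain $a$ and avoid $c$, and let $P':=P-a+c$. Then $P$ and $P'$ are the interiors of a gap. Each end of this gap is the common neighbour of an end of $P$ and its image.

*Switches.* Let $u$ and $u'=u-a+c$ be upper vertices; lower vertices are treated by complementation. We embed four stations using a fixed set of vertices and either one of $u,u'$. Primes denote images under $-a+c$, and all other labels below are new.

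First suppose that the stations are 8-cycles. Write $u=X+b+d$, and consider the 8-cycle
$$D=(X+b,\ X+b+y,\ X+y,\ X+y+d,\ X+d,\ X+d+z,\ X+z,\ X+z+b).$$
The set $D\cup\{u\}$ splits into the three paths
$$(X+b+y,\ X+y,\ X+y+d),\qquad(X+b+z,\ X+z,\ X+z+d),\qquad(X+b,\ u,\ X+d).$$
Together with their images they give three gaps. The six ends of these gaps are distinct, and each contains both or neither of $a,c$.

Three stations close the gaps. Either they use the three paths and the fourth station is $D'$, or they use the images and the fourth station is $D$. The two embeddings differ only in using $u$ or $u'$.

Now suppose that no station is an 8-cycle. Let $x:=u-d$ and $P:=(x+b,x,u)$, and consider the edges
$$e_0:=\{x,x+b\},\quad e_1:=e_0-w+z,\quad e_2:=e_1-a+c,\quad e_3:=e_2-z+w=e_0'.$$
The four stations close the gaps $(P,P')$, $(e_0,e_1)$, $(e_1,e_2)$ and $(e_2,e_3)$. The ends of these gaps differ from $x$ in the label sets
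$$ab,\ ad;\qquad z,\ bw;\qquad cwz,\ abwz;\qquad acz,\ abcw.$$
So they are distinct, and they avoid $u,u'$ and the four edges. The stations use either $P,e_1,e_2,e_3$ or $P',e_0,e_1,e_2$. Again the only difference is $u$ versus $u'$.

In both cases, every vertex used other than $u$, $u'$ and their common neighbour has a new label toggled.

*Long switches.* Join two vertices on the same side, each good or a pin, by a detour $v_0,\dots,v_{6C}$, and put a switch on each pair $v_{2j},v_{2j+2}$. Either all switches use their first vertex, or all use their second. Thus $12C$ stations use a fixed set and either one of $v_0,v_{6C}$.

This set consists of good vertices. Indeed, the switches on the first or last $C$ steps differ from the nearby end only in labels that were new. All other switches keep the $C$ labels of the detour toggled.

*The selector.* Toggle $C$ or $C+1$ new labels in $h$ to reach a vertex $x$ on the side of the inputs. Using new labels only, build a gap with one end $x$ and $s$ paths of length 4, with interiors $(x_{i1},x_{i2},x_{i3})$. Close it with one station, and choose two further neighbours $y_1,y_3$ of $x$ by new labels.

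For each $i$, add long switches on the pairs $(x_{i1},y_1)$, $(x_{i2},u_i)$ and $(x_{i3},y_3)$. To use $u_i$, let the gap use its $i$th path and let the $i$th three long switches use $y_1,u_i,y_3$. All other long switches use their first vertex. The set of vertices used apart from $u_i$ does not depend on $i$.

The distances from $h$ to the ends of all gaps are bounded independently of $L$, so the closing detours exist if $L$ is large. ∎

### 2.4. Cutting $F$ into pieces and distributing them

Fix an even constant $L\ge100C/\varepsilon$ that is large enough for Lemma 11.

**Bundles.** Cut every cycle of $F$ longer than $K$ into paths of length between $K/3$ and $K$, all of even length if $G=M$. These paths and the uncut cycles of length at least $2L$ are the *strands*. The other cycles are *short*, and they are even.

Group the strands and the short cycles of length at least 8 into *bundles* of total length between $K$ and $3K$. Then distribute the 6-cycles evenly among the bundles. There are $\Theta(N/K)$ bundles, each of total length $O(K)$.

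Divide each strand into *segments* of length $L$, except that the last one has length in $[L,2L)$. Their ends are the *waypoints*. If the strand is not an even cycle, we call its last $\lceil n/(L-6C)\rceil$ segments *moving*. Such a strand has length at least $(2+\varepsilon)k$, so a positive fraction of its segments are not moving.

As stations we use the short cycles of length at least 8 and the non-moving segments of length $L$. Every bundle has $\Omega(K)$ stations of which either all or none are 8-cycles.

**Banks.** Each bundle $i$ receives two *banks* $(i,0)$ and $(i,1)$. In $M$ they belong to the lower and upper side, respectively. Let $B=\Theta(N/K)$ be the number of banks on a side of $G$, and put
$$T:=\lceil p^{1/2}K\rceil,\qquad q:=\lceil5JpN/B\rceil=\Theta(pK).$$

By [Mon19], for large $T$ there is a bipartite graph of maximum degree at most 100 between a set $X$ of size $3T$ and two disjoint sets $Y,Z$ of size $2T$, in which $X$ can be matched onto $Y\cup Z'$ for every $Z'\subseteq Z$ of size $T$. We turn it into a bank as follows.

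Delete $q$ vertices of $Z$, and call the remaining vertices of $Y\cup Z$ *ports*. Each vertex of $X$ becomes a *selector* whose inputs are its neighbours. Choose $T$ ports in $Z$. For each of them add a new element, called a *probe*, and a selector whose two inputs are this port and this probe. A bank thus has $4T$ selectors, $4T-q$ ports and $T$ probes, and it has the following property:

> (∗) For any $q$ of its probes, its selectors can be matched to inputs so that exactly these probes and all ports are used.

Indeed, the $q$ probes release $q$ ports, so exactly $T$ ports of $Z$ are available to $X$.

Give each selector the stations required by Lemma 11 from its own bundle, using no station twice. This is possible since $T=o(K)$.

**Pieces and phases.** The *pieces* are the selectors and all remaining segments and short cycles. The *pins* are the waypoints, ports and probes. The pins of a piece are its inputs and the ends of its segments. Each piece has $O(1)$ pins and at most one probe, and each pin belongs to at least one and at most $O(1)$ pieces.

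For a suitable constant $J\ge2$, assign the waypoints and ports to *phases* $1,\dots,J-1$ so that pins of a common piece get different phases and every phase contains $\Omega(T)$ ports of each bank. To achieve this, first distribute a large set of ports, no two in a common piece, evenly among the phases, and then continue greedily.

**Random positions.** For each bundle $i$ choose a *hub* $h_i$ independently and uniformly among the $k$-element sets. Ports, probes and pieces without moving segments have the hub of their bundle as their *anchor*.

Consider a strand in bundle $i$ whose successor on its cycle lies in bundle $i'$, where $i'=i$ for an uncut cycle. Choose uniformly a shortest walk from $h_i$ to $h_{i'}$ among those whose length has the same parity as the length of the strand. It has length at most $n$, and it is trivial for an even cycle. Divide it by a fixed rule among the moving segments, giving each at most $L-5C$ steps, with the same parity as its own length. This assigns an anchor on the walk to every waypoint. The ends of non-moving segments are anchored at $h_i$, and the anchors of a moving segment are those of its ends.

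Let $\Gamma$ be the transition matrix of the random walk that moves to a uniformly random vertex at distance 2. For a bank $b=(i,e)$, let $\sigma_b$ be the uniform distribution on the vertices at distance $C+e$ from $h_i$, and put $\kappa_b:=(\sigma_b+\Gamma\sigma_b)/2$.

Ports of $b$ have distribution $\sigma_b$, and probes of $b$ have distribution $\kappa_b$. A waypoint is uniform on the vertices at distance $C$ from its anchor. Every pin takes any given position with probability $O(k^{-C})$.

A *configuration* of a piece $Q$ consists of distinct positions for its pins and an option $o$, defined as follows. If $G=O$, first lift the anchors and pins to $M$, with the first anchor lower and the second lifted along the walk. The anchors and pins form the base. An option is a set of good vertices within distance $r$ of the anchors, which we call *inner vertices*. For a selector it must be as in Lemma 11. For a segment or short cycle it must complete an embedding of that segment or cycle.

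For a suitable constant $r$, options always exist and have at most $r$ vertices. For a segment we take a detour. For a short cycle we toggle $C$ new labels, take two more steps with new labels, and apply Lemma 10 (i).

A random configuration is obtained by placing the pins independently, conditioned on being distinct, and choosing the option uniformly. The conditioning changes the distribution of each pin only by a factor $1\pm O(k^{-C})$.

**Sites.** The *sites* are the waypoints, ports and inner vertices. The inner vertices form phase $J$. For $v\in V$, let $m_j(v)N$ be the number of sites of phase $j$ on the side of $v$. This number is not random, and $m_j(v)=\Omega(p^{1/2})$. Since $F$ has $N$ vertices for each side, and each selector leaves one of them to an input,
$$\sum_{j=1}^Jm_j(v)=1-qB/N.\tag{1}$$

Attribute each waypoint and port to one of its pieces. For $g\colon V\to[0,1]$, let $g(Q)$ be the sum of $g$ over the inner vertices of $Q$ and the pins attributed to $Q$. Put
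$$\mathcal D(g):=\sum_{u,v}\Gamma(u,v)\,|g(u)-g(v)|.$$

**Lemma 12.** *The hubs and walks can be fixed so that the random configurations have the following properties.*

*(i) The expected number of sites of phase $j$ at any vertex $v$ is $m_j(v)\pm O(k^{-3})$.*

*(ii) The expected number of configurations containing a given vertex is $O(1)$, and for two given vertices it is $O(1/k)$.*

*(iii) $\sum_b\sigma_b(v)=(1\pm O(k^{-3}))B/N$ for all $v$.*

*(iv) $\sum_Q\mathbb E|g(Q)-\mathbb Eg(Q)|=O(\mathcal D(g))$ for all $g\colon V\to[0,1]$.*

*Proof.* For (iv), take two independent configurations of $Q$. Their lifts have the same number of sites on each side of $M$. Pair up the sites on each side at random. Join each pair of distinct positions by a uniformly random path of a fixed even length whose inner vertices are good, with the two positions as pins. Such paths exist by Lemma 10 (ii).

For $u,v$ at distance 2, let $\nu(u,v)$ be the expected number of times that $u,v$ occur at consecutive even positions of these paths, summed over all $Q$. By the triangle inequality, the sum in (iv) is at most $\sum\nu(u,v)|g(u)-g(v)|$. It therefore suffices to ensure that $\nu(u,v)=O(k^{-2})$.

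Regard $\nu(u,v)$, the quantities in (i) and (ii), and $K\sum_b\sigma_b(v)$ as functions of the hubs and walks. The whole construction is invariant under permutations of $[n]$. These act transitively on each side, and on the pairs at distance 2 in a side. Every orbit of pairs at bounded positive distance has size $\Omega(Nk)$. So the means of our quantities are as claimed.

By Lemma 9, each bundle contributes $O(Kk^{-C})=O(k^{-10})$ to each quantity. A bundle depends on $O(1)$ hubs and each hub affects $O(1)$ bundles, so the contributions split into $O(1)$ independent families. By Lemma 5, a deviation of $k^{-3}$ has probability $\exp(-\Omega(k^4))$. There are only $e^{O(k)}$ quantities. ∎

From now on the hubs and walks are fixed. We locate each pin and piece at an anchor. By (ii), there are $k^{O(1)}$ of them at any vertex.

### 2.5. Cuts and the placement of all pieces

A *cut* is a nonempty proper subset $A$ of the banks of one side. Put $a:=\min\{|A|,B-|A|\}$, and define
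$$g_A(v):=\frac{\sum_{b\in A}\kappa_b(v)}{\sum_b\kappa_b(v)},\qquad w(A):=\sum_vg_A(v)(1-g_A(v)).$$
The function $g_A$ vanishes on the other side of $G$, if there is one. The quantity $w(A)$ measures how much the banks in $A$ overlap with the others. The next lemma shows that this overlap is large, and that it dominates the fluctuations in Lemma 12 (iv).

**Lemma 13.** *For every cut we have $\Omega(Ka/k)\le w(A)\le O(Ka)$ and $\mathcal D(g_A)=O(w(A))$.*

*Proof.* We work on the side of $A$, and by symmetry we may assume that $a=|A|$. Put $f:=\sum_{b\in A}\sigma_b/\sum_b\sigma_b$ and $h:=(f+\Gamma f)/2$. By Lemma 12 (iii), the average of $f$ is $\bar f=(1+o(1))a/B$, and $g_A=(1\pm O(k^{-3}))h$. This gives the upper bound on $w(A)$. It also shows that replacing $g_A$ by $h$ changes $w(A)$ and $\mathcal D(g_A)$ by $O(k^{-3}Ka)$.

The matrix $\Gamma$ is the random walk on the Johnson graph, whose spectral gap is $n/(k(k+1))\ge1/k$ (see [BH12]). Hence
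$$E:=\langle f,\Gamma(1-f)\rangle=\langle f,1-f\rangle+\langle f,(I-\Gamma)f\rangle\ge\frac{\langle f,1-f\rangle+\|f-\bar f\|^2}{k}=\frac{N\bar f(1-\bar f)}k=\Omega(Ka/k).$$
Expanding the product gives $\langle h,1-h\rangle\ge E/4$. Since $|f(u)-f(v)|\le f(u)(1-f(v))+f(v)(1-f(u))$, we have $\mathcal D(f)\le2E$. Finally, $\|\Gamma f-f\|_1\le\mathcal D(f)$ implies $\mathcal D(\Gamma f)\le3\mathcal D(f)$, so $\mathcal D(h)\le4E$. ∎

Tests and events concerning a cut are given the order $\Lambda:=k^2a$. Their centres are the hubs of the smaller of $A$ and its complement. There are $e^{O(ka)}$ cuts with a given $a$, so the resulting families are admissible.

We now choose parameters
$$1/k\ll\delta_1\ll\eta_1\ll\delta_2\ll\eta_2\ll\dots\ll\delta_J\ll\eta_J\ll p.$$

**Lemma 14.** *There are sets $R_0\subseteq R_*\subseteq V$, positions for all pins, and options for all pieces, such that every piece has a configuration and the following hold.*

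*(i) The sites have distinct positions, which cover $V\setminus R_*$ and avoid $R_0$.*

*(ii) Every vertex of $R_*$ is the position of a probe.*

*(iii) For every cut $A$ and every $U$ with $R_0\subseteq U\subseteq R_*$, at least $\sum_{v\in U}g_A(v)+p\,w(A)$ vertices of $U$ are positions of probes of banks in $A$.*

*(iv) For every cut $A$ we have $\big|\sum_Q(g_A(Q)-\mathbb Eg_A(Q))\big|\le p^2w(A)$.*

Here $\mathbb Eg_A(Q)$ refers to the random configurations of Section 2.4.

*Proof.* *Step 1: Partitioning $V$.* For $j=1,\dots,J$, put each vertex $v$ into $V_j$ with probability $\rho_j(v):=m_j(v)/(1+\eta_j)\geq p$ and into $R_j$ with probability $p$. Otherwise put it into $R_0$. By (1), the last alternative has probability at least $4Jp$. The set $R_*:=R_0\cup\dots\cup R_J$ contains $v$ with probability $\rho_*(v)=\Theta(p)$.

The *factor* of a pin at position $v$ is $1_{v\in V_j}/\rho_j(v)$ if the pin has phase $j$, and $1_{v\in R_*}/\rho_*(v)$ if it is a probe. For a set $o$ put
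$$\Theta_V(o):=\prod_{u\in o}\frac{1_{u\in V_J}}{\rho_J(u)},\qquad\Theta_R(o):=\prod_{u\in o}\frac{1_{u\in R_J}}p.$$

The *basic functions* of a configuration with option $o$ are
$$1_{v\in o},\qquad 1_{u,v\in o},\qquad\varphi_A^\pm:=\frac{(g_A(Q)-\mathbb Eg_A(Q))^\pm}{w(A)}.$$
Here $u\ne v$ are at distance $O(1)$, and the first two kinds have order 1. By Lemmas 12 and 13, the *mean* of a basic function, meaning its expectation summed over all pieces, is $O(1)$. By Lemmas 9 and 13, its expectation on one piece given the pins is $O(1/(k\Lambda))$. For $\varphi_A^\pm$ this bound even holds pointwise.

We *monitor* the basic functions and their modifications
$$1_{v\in o}\,\Theta_V(o\setminus\{v\}),\qquad1_{v\in o}\,\Theta_R(o\setminus\{v\}),\qquad\varphi_A^\pm\,\Theta_V(o).$$
All of them are defined to be zero when two pins of the piece coincide.

Suppose that some pins have been placed, and the others are independent with their original distributions. The *value* of a monitored function is its conditional expectation, after multiplication by the factors of the unplaced pins of the piece, summed over all pieces. The *plain value* of a basic function is defined in the same way without these factors.

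Over the random partition, the expected initial value of a monitored function is $1\pm O(k^{-C})$ times the mean of its basic function. By Lemma 12 (ii) and the pointwise bound on $\varphi_A^\pm$, the class of one vertex affects this value by at most $p^{-O(1)}/(k\Lambda)$. These effects sum to at most $p^{-O(1)}$. So a deviation of $k^{-1/3}$ is unlikely by Lemma 5.

Using Lemmas 9 and 13, the same argument shows that each of the following fails only in an unlikely event:

- The expected factor of each pin is $1\pm k^{-1/3}$, and a pin of phase $j$ lies in $R_j$ with probability at least $p/2$.
- For each piece and any distinct positions of its pins, $\Theta_V(o)$ and $\Theta_R(o)$ have expectation $1\pm k^{-1/3}$.
- For each cut, the sum of $g_A(1-g_A)$ is at least $3Jp\,w(A)$ on $R_0$ and at most $2Jp\,w(A)$ on $R_*\setminus R_0$.

By Lemma 6 we can fix a partition with all these properties.

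*Step 2: Placing the probes.* Place the probes independently, each conditioned to lie in $R_*$. Different probes may coincide. Since a piece has at most one probe, every new value is a sum of independent terms of size at most $p^{-O(1)}/(k\Lambda)$. Outside unlikely events, each value changes by at most $k^{-1/4}$, and each plain value remains at most $p^{-O(1)}$.

Fix a cut $A$ and write $g:=g_A$. Let $H(v)$ indicate that $v$ receives a probe of a bank in $A$. For some $\mu=\Theta(p^{-1/2})$, the expected number of such probes at $v\in R_*$ lies between $\mu g(v)$ and $2\mu g(v)$. The same estimate for all banks of a side shows that it is unlikely that a given $v\in R_*$ receives no probe at all. Avoiding these events gives (ii).

Then $H=g$ on $R_*$ outside the set $Y:=\{v\in R_*:0<g(v)<1\}$, which has size at most $ak^{O(1)}$. Since $H-g\ge-g(1-H)$, every $U$ as in (iii) satisfies
$$\sum_{v\in U}(H(v)-g(v))\ \ge\sum_{v\in Y\cap R_0}(H(v)-g(v))-\sum_{v\in Y\setminus R_0}g(v)(1-H(v)).\tag{2}$$
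We have
$$\Pr(H(v)=0)\le e^{-\mu g(v)}\le(1-g(v))^2+e^{-\mu/2}.$$
By the last property in Step 1, the right-hand side of (2) therefore has expectation at least $(J-o(1))p\,w(A)$.

The variables $1-H(v)$ are negatively associated, so Chernoff bounds apply to their nonnegative linear combinations [DR98]. The last sum in (2) has mean $O(Ka)$. Moreover, $\sum_{Y\cap R_0}H$ has mean $O(\mu Ka)$ if $a=|A|$, and otherwise $\sum_{Y\cap R_0}(1-H)$ has mean $O(Ka)$. By Lemma 13, a deviation of $p\,w(A)/3$ in either sum of (2) has probability at most $\exp(-\Omega(p^3Ka/k^2))$, so it is unlikely.

Lemma 6 gives positions for the probes that satisfy (ii), (iii) and the estimates on the values.

*Step 3: Placing the other pins.* For $j=1,\dots,J-1$ in turn, apply Lemma 8 to the pins of phase $j$, with $W=V_j$, $R=R_j$, $\delta=\delta_j$ and $\eta=\eta_j$. The options of a pin are its possible positions, except for the $O(1)$ positions of probes that share a piece with it. The weight $P$ is given by the distribution of the pin, and $x$ is $P$ times its factor. Conditions (a)–(c) follow from Lemma 12 (i) and Step 1.

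Every value and every plain value defines a test. Its entry for pin $i$ and position $v$ is the contribution that the pieces containing $i$ would make if $i$ were placed at $v$. No piece contains two pins of phase $j$, so the total of the test on the chosen options is the new contribution of these pieces. Its entries are at most $p^{-O(1)}/(k\Lambda)$. Its $P$-total is at most $p^{-O(1)}$ times the current plain value of the underlying basic function.

For the test of a value, the $x$-total is exactly the current contribution of these pieces. Hence each value changes by at most $\eta_j^{1/2}$. A plain value grows at most by a factor $1/p$ plus 1, so it remains at most $p^{-O(1)}$ throughout.

After phase $J-1$, the pins of every piece are distinct. Every value is then within $p^2\delta_J$ of the mean of its basic function.

*Step 4: Placing the pieces.* Apply Lemma 8 to the pieces, with $W=V_J$, $R=R_J$, $\delta=\delta_J$ and $\eta=\eta_J$. Here $P$ is the uniform distribution on the options of a piece given its pins, and $x:=P\,\Theta_V$.

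Condition (a) follows from Step 1. Condition (b) follows from the values of the two modifications of $1_{v\in o}$, which are $m_J(v)\pm2p^2\delta_J$. Condition (c) follows from Lemma 9 and the values of $1_{v\in o}$ and $1_{u,v\in o}$.

As tests we use the functions $\varphi_A^\pm$. Their $x$-totals are the values of $\varphi_A^\pm\Theta_V$, so their totals on the chosen options are within $2\eta_J^{1/2}$ of their means. The means of $\varphi_A^+$ and $\varphi_A^-$ are equal, which gives (iv).

The sites of phase $j$ are distinct, lie in $V_j\cup R_j$ and cover $V_j$. This gives (i). ∎

### 2.6. Proofs of Theorems 2–4

*Proof of Theorem 2.* Take the placement from Lemma 14, and let $U$ be the set of vertices not occupied by sites. Then $R_0\subseteq U\subseteq R_*$. By (1), $U$ has exactly $qB$ vertices on each side.

Let $A$ be a cut with $a=|A|$. By Lemma 12 (iii) we have $\sum_vg_A(v)=(1\pm O(k^{-3}))|A|N/B$. Combining this with (1), Lemma 12 (i) and Lemma 14 (iv) yields
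$$\sum_{v\in U}g_A(v)=\sum_{v\in V}g_A(v)-\sum_Qg_A(Q)=q|A|\pm\big(O(k^{-3}Ka)+p^2w(A)\big).\tag{3}$$
The functions $g_A$ of a cut and of its complement sum to 1 on their side, so (3) holds for all cuts. By Lemma 13, the error term is less than $p\,w(A)$.

Lemma 14 (iii) now shows that the probes of the banks in $A$ occupy at least $q|A|$ vertices of $U$. By Lemma 14 (ii), the same holds when $A$ consists of all banks of a side. By Hall's theorem, we can partition $U$ into sets of size $q$, one for each bank, such that each set consists of positions of probes of its bank.

In each bank, choose $q$ probes at these positions and match the selectors to inputs by (∗). Embed the stations of each selector using its matched input, as in Lemma 11. Every site and every vertex of $U$ is now used exactly once, and the segments fit together at the waypoints. We obtain a spanning subgraph of $G$ isomorphic to $F$. ∎

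*Proof of Theorem 3.* The divisibility conditions are clearly necessary, and $M$ has no odd cycles. For sufficiency, apply Theorem 2 to a disjoint union of cycles of length $\ell$. ∎

*Proof of Theorem 4.* By Lucas' theorem, $N=\binom{2\cdot3^s-1}{3^s-1}\equiv1\pmod3$. Hence $2N-8$ is divisible by 6.

Steps in $M$ alternately add and remove labels. So a label cannot be toggled at two steps that are two apart, and on a 6-cycle every label is toggled either at two opposite edges or not at all. Each label therefore lies in 0, 3 or 6 vertices of a 6-cycle.

An 8-cycle toggles at most four labels, so some label lies in 0 or 8 of its vertices. In a cycle factor as in the theorem, the number of vertices containing this label would be congruent to 0 or 2 modulo 3. However, every label lies in exactly $N\equiv1\pmod 3$ vertices of $M$. ∎
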